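\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemm}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\tX}{\tilde X}
\newcommand{\NE}{\operatorname{NE}}
\newcommand{\pr}{\operatorname{pr}}

\begin{document}
\title[Fano blow-ups with a centre of small dimension]{Projective manifolds whose blow-up along a centre of small dimension is Fano}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\let\thefootnote\relax\footnotetext{Keywords: Fano manifolds, blow-ups, Seshadri constants, Picard number. A.M.S. classification: 14J45, 14E30.}}

\noindent{\bf Abstract:} We study Fano manifolds that are blow-ups along a smooth centre of dimension $k$. We bound their Picard number in terms of $k$ alone. When the ambient dimension is large compared with $k$, we show that the centre has nef anticanonical bundle, and we classify all cases in which it is not uniruled.

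\section*{Introduction}

Which smooth blow-ups are Fano? This question belongs to the study of birational maps of Fano manifolds begun in \cite{Wis91}. For a point, Bonavero, Campana and Wi\'sniewski answered it in \cite{BCW02}. In dimension $n\ge3$ the manifold blown up is $\PP^n$, a quadric, or the blow-up of $\PP^n$ along a hypersurface of degree at most $n$ of a hyperplane. The answer has the same shape for every $n$, and the resulting Picard number is at most $3$. We show that such uniformity holds for centres of every dimension.

Throughout, $X$ is a connected complex projective manifold of dimension $n$, and $Y\subset X$ is a connected submanifold of dimension $k\le n-2$. We write $\pi:\tX\to X$ for the blow-up along $Y$ and $E$ for the exceptional divisor. Nothing else is assumed about $X$. The first two theorems hold in the range
\begin{equation}\tag{$*$}
n>128\,(k+1)^5\log_2 n .
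\end{equation}

\begin{theo}\label{main}
Assume that $(*)$ holds and that $\tX$ is Fano. Then the largest real number $\tau$ such that $-K_{\tX}-\tau E$ is nef is a positive integer. The divisors $-K_{\tX}-E$ and $-K_Y$ are nef, and one of the following holds:
\begin{enumerate}
\item[(i)] $Y$ is rationally connected;
\item[(ii)] $Y$ is a locally trivial fibration over an elliptic curve, with rationally connected fibre;
\item[(iii)] $Y\simeq F\times Z$, where $F$ is rationally connected and $Z$ is a smooth anticanonical divisor of a Fano manifold of dimension at least $3$.
\end{enumerate}
\end{theo}

\begin{theo}\label{classif}
Assume that $(*)$ holds, that $k\ge1$ and that $Y$ is not uniruled. Then $\tX$ is Fano if and only if there is an ample divisor $H$ on $X$ such that $-K_X\sim(n-k)H$ and $Y$ is the complete intersection of $n-k$ members of $|H|$. In that case $Y$ is an anticanonical divisor of a Fano manifold of dimension $k+1$.
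\end{theo}

\begin{theo}\label{picard}
For every $k$ there is a constant $\rho_k$ such that every Fano manifold, of any dimension, which is a blow-up along a connected smooth centre of dimension $k$ has Picard number at most $\rho_k$.
\end{theo}

The first assertion of Theorem \ref{main} says that the Seshadri constant of $-K_X$ along $Y$ is an integer. Theorem \ref{classif} gives elliptic curves in del Pezzo manifolds for $k=1$, and K3 surfaces in Mukai manifolds for $k=2$.

Blow-ups along curves were studied by Tsukioka \cite{Tsu05,Tsu09}, and Casagrande \cite{Cas09} proved that their Picard number is at most $5$ when $n\ge4$. Centres of dimension at most the pseudoindex were treated in \cite{AO05,CO10} when the pseudoindex is at least $2$. Casagrande's theorem on divisors \cite{Cas12} gives $\rho(\tX)\le\rho(Y)+9$ in general, but says nothing about $Y$. To our knowledge no bound independent of $n$ was known for any $k\ge2$.

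Our results have two limits. We give no list of the blow-ups with uniruled centre. Also, $(*)$ is unlikely to be optimal: we only know that Theorems \ref{main} and \ref{classif} fail for $n=2k+2$ and $k\ge1$ (see Section 1).

Theorem \ref{classif} has the following consequence.

\begin{cor}
For each $k\ge1$, the non-uniruled manifolds of dimension $k$ which are centres of Fano blow-ups, in any ambient dimension, form a bounded family.
\end{cor}

\begin{proof}
Fano manifolds of given dimension are bounded \cite{KMM92}. When $(*)$ holds, the centre is an anticanonical divisor of a Fano manifold of dimension $k+1$. Only finitely many $n$ violate $(*)$. For each of them the manifolds $\tX$ are bounded, and so are their elementary contractions, because the Mori cone is locally constant in smooth families of Fano manifolds \cite{Wis09}.
\end{proof}

\section{Preliminaries}

We put
$$c=n-k,\qquad r=c-1,\qquad s=k+1,\qquad L=-K_{\tX},\qquad A=-\pi^*K_X=L+rE .$$
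Thus $n=r+s$. The fibres $P_y$ of $E\to Y$ are isomorphic to $\PP^r$. A line $\ell$ in a fibre satisfies $E\cdot\ell=-1$, $L\cdot\ell=r$ and $A\cdot\ell=0$.

On a Fano manifold, a nef divisor is the pull-back of an ample Cartier divisor by a contraction, and it has no higher cohomology. Suppose that $\tX$ is Fano and that $L-tE$ is nef for some rational $t>0$. The associated contraction is finite on every $P_y$, and $E$ is relatively ample for it. Each positive-dimensional component of a fibre therefore meets $E$, in a subset which is finite over $Y$. Hence
\begin{equation}\label{fibres}
\text{all fibres of the contraction defined by $L-tE$ have dimension at most $s$.}
\end{equation}

We shall use the following results.

\begin{enumerate}
\item[(A)] Let $\varphi$ be a birational elementary contraction of a Fano manifold of dimension $n$. Some irreducible component $W$ of the exceptional locus satisfies $2\dim W-\dim\varphi(W)\ge n$ \cite{Wis91}. Every component $W$ is covered by contracted rational curves of anticanonical degree at most $2(\dim W-\dim\varphi(W))$ \cite{Kaw91}.

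\item[(B)] A morphism $\varphi$ from a projective manifold $V$ is \emph{semismall} if $2\dim W-\dim\varphi(W)\le\dim V$ for all irreducible $W\subset V$. In that case the pull-back $\eta$ of an ample class satisfies the Hodge--Riemann relations \cite[Theorem 2.3.1]{dCM02}. In particular, if $\dim V=b+2j$ and $w$ is a nonzero real class of type $(j,j)$ with $\eta^{b+1}w=0$, then $(-1)^j\eta^bw^2>0$.

\item[(C)] Let $(V,\Delta)$ be a projective klt pair and $M$ a Cartier divisor such that $Q=M-K_V-\Delta$ is ample. Suppose that positive numbers $\gamma_i$ satisfy $\sum_{i=1}^{\dim V}i/\gamma_i\le1$, and that $Q^i\cdot W>\gamma_i^{\,i}$ for every irreducible $W$ of dimension $i\ge1$. Then $|M|$ is free. This is the theorem of Angehrn and Siu in the form of \cite[Theorem 5.8]{Kol97}.

\item[(D)] If $M$ is very ample and $Q$ is nef on a projective manifold $V$ of dimension $n$, then $K_V+(n+2)M+Q$ embeds $V$ as an intersection of quadrics \cite{EL93}.

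\item[(E)] Let $V$ be a projective manifold with $-K_V$ nef. There is a locally trivial fibration $V\to Z$ with rationally connected fibre $F$ and $K_Z\equiv0$. If $V$ is simply connected, then $V\simeq F\times Z$ and $K_Z\sim0$ \cite[Theorems 1.2 and 1.4]{CH19}. Moreover $\kappa(-K_V)\le\dim F$ \cite{EG19}.

\item[(F)] Rationally connected manifolds of given dimension with nef anticanonical bundle are bounded up to isomorphism in codimension one \cite[Theorem 1.6]{Bir23}. Their second Betti number, which equals the rank of their class group, is therefore bounded.
\end{enumerate}

We end this section with the easy implication of Theorem \ref{classif}.

\begin{lemm}\label{direct}
Suppose that $-K_X\sim cH$ with $H$ ample, and that $Y$ is the complete intersection of $c$ members of $|H|$. Then $\tX$ is Fano and $K_Y\sim0$.
\end{lemm}

\begin{proof}
The equations of $Y$ embed $\tX$ in $X\times\PP^r$, and $L\sim\pi^*H+r(\pi^*H-E)$ is the restriction of an ample divisor. Adjunction gives $K_Y\sim0$.
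\end{proof}

This occurs for all $k\ge1$ and $n\ge k+2$: take a smooth hypersurface of degree $k+2$ in $\PP^{n+1}$ and a general linear section of dimension $k$.

On the other hand, let $Y\subset\PP^{2k+2}$ be a smooth complete intersection of $k+2$ quadrics, and let $H$ be a hyperplane. Then $L=\pi^*H+(k+1)(2\pi^*H-E)$ is ample for the same reason, whereas $K_Y=H_{|Y}$ is ample. Some condition like $(*)$ is thus necessary.

\section{Preparatory results}

The first lemma will provide contracted curves which do not lie in $E$.

\begin{lemm}\label{hodge}
Let $\varphi:V\to B$ be a birational elementary contraction of a Fano manifold of dimension $n$, and let $E\subset V$ be a smooth $\varphi$-ample divisor. Then $E$ does not contain the exceptional locus of $\varphi$.
\end{lemm}

\begin{proof}
For a subvariety $V'\subset V$, let $d(V')$ be the dimension of the complement of the diagonal in $V'\times_BV'$. If $V'$ is smooth and $d(V')\le\dim V'$, then $\varphi_{|V'}$ is semismall. Cutting by a general very ample divisor lowers $d$ by at least $2$, since two distinct points impose independent conditions.

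As the fibres of $\varphi$ are connected, $d(V)=2\dim W-\dim\varphi(W)$ for some irreducible $W$ in the exceptional locus. By (A) we have $d(V)=n+a$ with $a\ge0$. Put $b=\dim\varphi(W)$ and $j=n-\dim W\ge1$, so that $n-a=b+2j$. Assume that $W\subset E$.

Let $V'$ be the intersection of $a$ general very ample divisors, and put $E'=E\cap V'$ and $W'=W\cap V'$. Let $\eta$ be the pull-back of an ample divisor of $B$, chosen so that $E+\eta$ is ample. Cut $E'$ and $W'$ by a general member of a very ample system $|u(E+\eta)|$, and call the results $E''$ and $W''$. Then
$$d(V')\le b+2j=\dim V',\qquad d(E'')\le b+2j-2=\dim E''.$$
So $\varphi$ is semismall on the manifolds $V'$ and $E''$.

The nonzero effective cycles $W'\subset V'$ and $W''\subset E''$ have codimensions $j$ and $j-1$, and their classes are killed by $\eta^{b+1}$. By (B), the numbers $(\eta^b[W']^2)_{V'}$ and $(\eta^b[W'']^2)_{E''}$ are nonzero, with signs $(-1)^j$ and $(-1)^{j-1}$. Now let $w$ be the class of $W'$ in $E'$. Since $\eta^{b+1}w=0$,
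$$(\eta^b[W'']^2)_{E''}=u\,(\eta^bw^2(E+\eta))_{E'}=u\,(\eta^bw^2E)_{E'}=u\,(\eta^b[W']^2)_{V'} .$$
This contradicts the signs.
\end{proof}

We next need a very ample divisor whose degree on contracted curves does not depend on $n$.

\begin{lemm}\label{veryample}
Let $V$ be a Fano manifold of dimension $n$ and $L=-K_V$. Let $\xi$ be a nef divisor whose contraction $\phi:V\to B'$ has fibres of dimension at most $s$, with $s\ge1$. Put $\eta=n^2\xi$. Then:
\begin{enumerate}
\item[a)] $|\eta|$ is free;
\item[b)] $|jL+n\eta|$ is free for all $j\ge s(s+1)$;
\item[c)] $s^2(s+1)L+(s+1)n\eta$ is very ample.
\end{enumerate}
\end{lemm}

\begin{proof}
Write $\xi=\phi^*\xi_0$. There is a klt pair $(B',\Delta)$ with $-(K_{B'}+\Delta)$ ample \cite[Lemma 2.8]{PS09}. By (C) with $\gamma_i=n^2$, the system $|n^2\xi_0|$ is free. This proves a).

We record a consequence. Let $\mathcal F$ be a $\phi$-generated coherent sheaf with $H^i(V,\mathcal F(a\eta))=0$ for all $i>0$ and $a\ge0$. Then $R^i\phi_*\mathcal F=0$ for $i>0$, so $\phi_*\mathcal F$ is $n$-regular with respect to $n^2\xi_0$. Hence $\mathcal F(n\eta)$ is globally generated.

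For b), apply (C) to $jL+t\xi$, with $\gamma_i=s(s+1)$ for $i\le s$ and $\gamma_i=n(n+1)$ for $i>s$. Here $Q=(j+1)L+t\xi$. We always have $Q^i\cdot W\ge(j+1)^i$. If $i>s$, then $W$ is not contracted to a point, so $Q^i\cdot W\ge t$. Thus $|jL+t\xi|$ is free for $t\gg0$. So $jL$ is $\phi$-generated, and b) follows from the previous paragraph.

For c), put $M_1=s(s+1)L+n\eta$ and let $x\in V$. For $a,b\ge0$ the system $|aM_1+b\eta|$ is free, so $\mathfrak m_x(aM_1+b\eta)$ has no higher cohomology. Therefore $R^i\phi_*\mathfrak m_x(aM_1)=0$ for $i>0$ and $a\ge0$. All $R^i\phi_*$ vanish for $i>s$. Hence $\mathfrak m_x(sM_1)$ is $0$-regular with respect to $M_1$ and $\phi$, and so it is $\phi$-generated \cite[Example 1.8.24]{Laz04}. Consequently $\mathfrak m_x(sM_1+n\eta)$ is globally generated for every $x$, which gives c).
\end{proof}

For the rest of this section we assume that $\tX$ is Fano and that $(*)$ holds; in particular $n>128s^5$. The threshold $\tau$ is the minimum of $L\cdot C/E\cdot C$ over the extremal curves $C$ with $E\cdot C>0$. So it is rational, and $0<\tau\le n+1$. Write $\tau=p/q$ in lowest terms and put
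$$\xi=qL-pE .$$
Choose an extremal ray $R$ with $\xi\cdot R=0$, and let $\varphi:\tX\to B$ be its contraction. Then $E\cdot R>0$, the map $\varphi$ is finite on each $P_y$, and its fibres have dimension at most $s$ by \eqref{fibres}.

In \cite{BCW02}, the extremal curves are shown to be transverse to $E$ by means of the Lefschetz theorem on a smooth hypersurface of $E$. That argument is not available here, since the fibres of $\varphi$ may jump and the exceptional locus may be singular. Instead we estimate one intersection number in two ways. It is divisible by $q^{\,n-2s}$ (Proposition \ref{lower}), and it is bounded by a fixed power of $qn$ (Proposition \ref{upper}). This will force $q=1$.

\begin{prop}\label{lower}
There are a fibre $P$ of $E\to Y$ and an irreducible component $\mathcal H$ of
$$\mathcal M=\{f\in\operatorname{Hom}(\PP^1,\tX)\mid f(0)\in P\}$$
with the following properties. Let $\Gamma\subset P\times\tX$ be the closure of $\{(f(0),f(1))\mid f\in\mathcal H\}$ and $N=\dim\Gamma$. On $\Gamma$, put $h=\pr_1^*\OO_P(1)$, and pull back divisors of $\tX$ by $\pr_2$. Then:
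\begin{enumerate}
\item[a)] the members of $\mathcal H$ have class in $R$ and $L$-degree $e\le2s$;
\item[b)] $N\ge n-s$, and $\Sigma=\pr_1(\Gamma)$ has dimension at least $n-2s$;
\item[c)] $A$ is nef on $\Gamma$, and $A^sh^{N-s}\cdot\Gamma$ is a positive multiple of $q^{N-s}$.
\end{enumerate}
\end{prop}

\begin{proof}
There is a rational curve in $R$, not contained in $E$, of $L$-degree at most $2s$. If $\varphi$ is of fibre type, this holds because a general fibre is a Fano manifold of dimension at most $s$. If $\varphi$ is birational, it follows from Lemma \ref{hodge} and (A).

Take such a curve of minimal degree $e$. It meets $E$, so we can parametrize it by $f_0$ with $f_0(0)\in E$ and $f_0(1)\notin E$. Let $P$ be the fibre through $f_0(0)$. As $P$ has codimension $s$ in $\tX$, some component $\mathcal H$ of $\mathcal M$ through $f_0$ has dimension at least $n+e-s$. This gives a).

Let $f\in\mathcal H$ with $f(1)\notin E$. Suppose that $f$ moves in a family of dimension $2$ with $f(0)$ and $f(1)$ fixed. By bend-and-break \cite[Proposition 3.2]{Deb01}, it is numerically equivalent to a non-integral effective rational cycle through $f(1)$. A component through $f(1)$ then has class in $R$, is not contained in $E$, and has degree less than $e$. This contradicts minimality. Hence $N\ge\dim\mathcal H-1\ge n-s$.

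Since $\Gamma\subset P\times_B\tX$, the fibres of $\pr_1$ have dimension at most $s$. This proves b). For the same reason, $\pr_2$ is finite on $\Gamma$.

Let $\alpha$ be the pull-back of an ample divisor of $X$. Both $\alpha$ and $A$ are positive on $R$, so $A-\lambda\alpha$ is numerically a pull-back from $B$ for some $\lambda>0$. On $\Gamma$, a class coming from $B$ equals the pull-back by $\pr_1$ of its restriction to $P$. Both $A$ and $\alpha$ vanish on $P$, so $A\equiv\lambda\alpha$ on $\Gamma$. As $\pr_2(\Gamma)\not\subset E$, the map $\Gamma\to X$ is generically finite. Hence $A$ is nef on $\Gamma$ and $A^N\cdot\Gamma>0$.

The same remark applies to $\xi$ and gives $\xi\equiv(qr+p)h$ on $\Gamma$. Since $qA=\xi+(qr+p)E$, we obtain
$$qA\equiv(qr+p)(h+E)\quad\text{on }\Gamma .$$
Finally $A^s\cdot E=0$, because $A_{|E}$ comes from $Y$ and $\dim Y=s-1$. Therefore
$$q^{N-s}A^N\cdot\Gamma=(qr+p)^{N-s}\,A^s(h+E)^{N-s}\cdot\Gamma=(qr+p)^{N-s}\,A^sh^{N-s}\cdot\Gamma .$$
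The integers $q$ and $qr+p$ are coprime, which proves c).
\end{proof}

To bound this number, we describe the members of $\mathcal H$ by their Taylor expansions and apply B\'ezout's theorem. Curves through a point are counted in a similar spirit by Landsberg \cite{Lan03} and Hwang \cite{Hwa05}. What matters here is that the number of unknowns does not depend on $n$.

\begin{prop}\label{upper}
In the notation of Proposition \ref{lower}, we have $L^sh^{N-s}\cdot\Gamma\le(qn^8)^{13s^5}$.
\end{prop}

\begin{proof}
By \eqref{fibres}, Lemma \ref{veryample} applies to $\xi$. Put
$$\eta=n^2\xi,\qquad M=s^2(s+1)L+((s+1)n+1)\eta,\qquad m=n+2 .$$
Then $M$ and $M-\eta$ are very ample, and $|L+M|$ is free. By (D), $mM=K_{\tX}+mM+L$ embeds $\tX$ as an intersection of quadrics. The members of $\mathcal H$ have $M$-degree
$$\delta=s^2(s+1)e\le4s^4\le n/32 .$$
Since $\xi\cdot\ell=qr+p\le2qn$, we also have $\mu:=M\cdot\ell\le qn^5$.

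\smallskip
$\bullet$ \emph{Coordinates.} The morphism defined by $|\eta|$ is finite on $\Sigma$. Its differential thus has rank at least $n-2s$ at a general point of $\Sigma$. So there are sections $\sigma_0,\dots,\sigma_{n-2s}$ of $\eta$ such that the functions $z_i=\sigma_i/\sigma_0$ are defined and have independent differentials at that point.

Let $v\in H^0(M)$ be the product of $\sigma_0$ and a general section of $M-\eta$. Put
$$\mathcal R_a=\{w/v^a\mid w\in H^0(\tX,aM)\}.$$
Then $z_i\in\mathcal R_1$. As $M$ is very ample, we can choose $x_1,\dots,x_{2s}\in\mathcal R_1$ such that $(z,x)$ is a system of local coordinates at a general point of $\Sigma$. The $z_i$ are constant along the members of $\mathcal H$, because $\eta\cdot R=0$.

\smallskip
$\bullet$ \emph{Derivatives.} Let $\omega$ be a general section of $L+M$. On $\{v\ne0\}$, the quotient $\omega/v$ is a section of $\bigwedge^nT_{\tX}$. Define
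$$J=\langle\omega/v,\ dz_1\wedge\dots\wedge dz_{n-2s}\wedge dx_1\wedge\dots\wedge dx_{2s}\rangle .$$
For a function $g$, let $\theta_i(g)$ be given by the same formula with $dx_i$ replaced by $dg$. If $g\in\mathcal R_a$, then $v^{a+1}dg$ is a regular section of $\Omega^1_{\tX}(({a+1})M)$. Hence $J\in\mathcal R_{2n+1}$ and $\theta_i(\mathcal R_a)\subset\mathcal R_{a+2n}$.

The open set $U=\{v\ne0,\ J\ne0\}$ meets $\Sigma$. On $U$, the partial derivative with respect to $x_i$ is $\partial_i=\theta_i/J$, and
$$\partial_i(g/J^{2j})=(J\theta_ig-2j\,g\,\theta_iJ)/J^{2j+2}.$$
Put $\nu=2m\delta\le n^2/8$ and $a=m+(4n+2)\nu$. Induction on $|\beta|$ gives
\begin{equation}\label{der}
J^{2\nu}\,\partial^\beta g\in\mathcal R_a\qquad\text{for all }g\in\mathcal R_m\text{ and }|\beta|\le\nu .
\end{equation}

\smallskip
$\bullet$ \emph{Equations.} Consider tuples $(o,b_0,\dots,b_{2s})$, where $o\in P\cap U$ and the $b_i(t)$ are polynomials of degree at most $\delta$, with $b_0(0)=1$ and $b_i(0)=0$ for $i\ge1$. Such a tuple defines a formal arc at $o$, by $z=z(o)$ and $x_i=x_i(o)+b_i/b_0$. For $w\in H^0(mM)$ put
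$$T_w(t)=b_0^m\sum_\beta\frac{\partial^\beta(w/v^m)(o)}{\beta!}\prod_{i=1}^{2s}\Big(\frac{b_i}{b_0}\Big)^{\beta_i}.$$
The map $w\mapsto T_w$ is a lift of this arc to the affine cone over $\tX$. Let $F_w$ be the truncation of $T_w$ in degree $m\delta$. We impose the equations
\begin{equation}\label{trunc}
T_w\equiv F_w \pmod{t^{\nu+1}}\qquad\text{for all }w\in H^0(mM).
\end{equation}

Suppose that \eqref{trunc} holds. A quadric containing $\tX$, evaluated on $F$, is a polynomial of degree at most $\nu$ divisible by $t^{\nu+1}$. It therefore vanishes. So if the $F_w$, seen as binary forms of degree $m\delta$, have no common zero, they define a member of $\mathcal M$ sending $0$ to $o$.

Conversely, let $f\in\mathcal H$ with $o=f(0)\in U$. Identify $f^*M$ with $\OO(\delta)$ in such a way that $b_0=f^*v$ has value $1$ at $0$, and put $b_i=b_0\cdot(x_i\circ f-x_i(o))$. For this tuple $T_w=f^*w$. It thus satisfies \eqref{trunc}, and $F$ gives back $f$.

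\smallskip
$\bullet$ \emph{The count.} Let $\mathcal H^\circ\subset\mathcal H$ consist of those $f$ with $f(0)\in U$ which lie on no other component of $\mathcal M$. It is open in $\mathcal M$, and its image contains a dense open subset of $\Gamma$.

Take a general linear subspace $\Lambda\subset P$ of codimension $N-s$, and general sections $w_1,\dots,w_s$ of $mM$. By Bertini's theorem they cut out on $\Gamma$ a set $\Xi$ of exactly $(mM)^sh^{N-s}\cdot\Gamma$ points, all coming from $\mathcal H^\circ$. Note that $\dim\Lambda=n-N\le s$.

Fix an affine chart of $\Lambda$ containing $\pr_1(\Xi)$. Let $\mathcal S$ be the set of tuples with $o$ in this chart and in $U$, which satisfy \eqref{trunc} and
\begin{equation}\label{inc}
F_{w_1}(1)=\dots=F_{w_s}(1)=0 .
\end{equation}
Every point of $\Xi$ comes from some $f\in\mathcal H^\circ$, and hence from a point of $\mathcal S$. On a Zariski neighbourhood of this point in $\mathcal S$, the forms $F_w$ have no common zero and define a morphism to $\mathcal H^\circ$. Its composition with $f\mapsto(f(0),f(1))$ takes values in the finite set $\Xi$, so it is locally constant. Distinct points of $\Xi$ therefore give distinct irreducible components of $\mathcal S$.

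The tuples lie in an affine space of dimension at most $s+(2s+1)\delta\le13s^5$. The coefficient of $t^i$ in $T_w$ is a polynomial of degree at most $i$ in the coefficients of $b_0,\dots,b_{2s}$. It is linear in the $\partial^\beta(w/v^m)(o)$ with $|\beta|\le i$. Sections of $aM$ restrict to polynomials of degree at most $a\mu$ on the chart. So by \eqref{der}, after multiplication by $v^aJ^{2\nu}$, the equations \eqref{trunc} and \eqref{inc} are polynomial of degree at most
$$\nu+a\mu\le qn^8 .$$
A subset of $\mathbb A^u$ defined by equations of degree at most $\kappa$ has at most $\kappa^u$ irreducible components \cite[Example 12.3.1]{Ful98}. Hence $\Xi$ has at most $(qn^8)^{13s^5}$ points. Since $mM-L$ is nef, the proposition follows.
\end{proof}

\section{Proof of the theorems}

\subsection*{Proof of Theorem \ref{main}}
Since $L$ and $qL-pE$ are nef, so is $qnL-A$. Propositions \ref{lower} and \ref{upper} give
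$$q^{n-2s}\le A^sh^{N-s}\cdot\Gamma\le(qn)^s\,L^sh^{N-s}\cdot\Gamma\le(qn^8)^{14s^5}.$$
If $q\ge2$, this yields $2^{\,n-16s^5}\le n^{112s^5}$, which contradicts $(*)$. So $\tau$ is a positive integer, and $L-E$ is nef.

By adjunction, $-K_E=(L-E)_{|E}$ is nef. For a curve $C\subset Y$, the $c$-th power of the relative canonical class vanishes on the $\PP^r$-bundle $\pi^{-1}(C)$. Hence
\begin{equation}\label{KY}
(-K_E)^c\cdot\pi^{-1}(C)=c^{\,c}\,(-K_Y\cdot C),
\end{equation}
and $-K_Y$ is nef. Let $Y\to Z$ be the fibration given by (E), and $F$ its fibre.

Let $\psi:\tX\to T$ be the contraction defined by $L-E$, and $S$ a general fibre. The divisor $E$ is $\psi$-ample, and $\dim S\le k+1$ by \eqref{fibres}. If $\dim S\ge2$, then $S$ is Fano and $D=S\cap E$ is a smooth connected anticanonical divisor of $S$. In that case $D$ is a general fibre of the surjection $E\to T$.

Suppose that $K_Y\cdot C=0$. By \eqref{KY}, the irreducible variety $\psi(\pi^{-1}(C))$ has dimension $r$. So it equals $\psi(P_y)$ for every $y\in C$. It follows that, for an irreducible subvariety $Y'\subset Y$,
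\begin{equation}\label{const}
\text{if $K_Y$ is numerically trivial on $Y'$, then $\psi(P_y)$ is independent of $y\in Y'$.}
\end{equation}

We distinguish three cases.

\smallskip
$\bullet$ $\dim S\le1$. Then $\psi_{|E}$ is generically finite. (When $\psi$ is birational, this holds because an effective exceptional divisor cannot be relatively ample.) So $-K_E$ is nef and big. Hence $E$ is rationally connected \cite{Zha06}, and so is $Y$.

\smallskip
$\bullet$ $\dim S=2$. Then $\kappa(-K_E)=\dim E-1$, and $E\to Z$ is the maximal rationally connected fibration of $E$. By (E) we get $\dim Z\le1$. We are in case (i) or (ii).

\smallskip
$\bullet$ $\dim S\ge3$. The class of $E$ is the difference of an ample class and a class pulled back from $T$. So $\OO(E)$ has a metric whose curvature has at least $n-\dim T\ge3$ positive eigenvalues at each point. By Bott's form of the Lefschetz theorem \cite{Bot59}, $\tX$ is obtained from $E$ by attaching cells of dimension at least $3$. Therefore $\pi_1(Y)=\pi_1(E)=\pi_1(\tX)=1$. By (E), $Y\simeq F\times Z$ with $K_Z\sim0$.

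Assume that $\dim Z>0$. Applying \eqref{const} to the slices $\{\mathrm{pt}\}\times Z$ shows that $D\to Z$ is surjective. By the Lefschetz theorem, $D$ has no holomorphic $j$-forms for $0<j<\dim D$. Pulling back a volume form of $Z$, we find that $\dim D=\dim Z$. Since $K_D\sim0$, the map $D\to Z$ is \'etale. As $Z$ is simply connected, it is an isomorphism, and we are in case (iii). \qed

\subsection*{Proof of Theorem \ref{classif}}
One implication is Lemma \ref{direct}. For the other, assume that $\tX$ is Fano and keep the notation above. As $Y$ is not uniruled, $F$ is a point, $K_Y\equiv0$ and $\dim S\ge2$. By \eqref{const}, every $P_y$ maps finitely onto $T$. So $\dim T=r$, and all fibres of $\psi$ have dimension $k+1$.

The map $D\to Y$ is finite and surjective. It is \'etale, because both canonical classes are numerically trivial. Its degree equals that of $P_y\to T$ for general $y$. We claim that this degree is $1$.

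\smallskip
$\bullet$ If $k\ge2$, we have just seen that $Y$ is simply connected, and the claim follows.

\smallskip
$\bullet$ If $k=1$, then $D\to Y$ is an isogeny of elliptic curves. Let $G$ be its kernel. The bundle $E\times_YD\to D$ has a tautological section with trivial normal bundle. It is thus the bundle of lines of an extension
$$0\to\OO_D\to\mathcal V\to\OO_D^{\,r}\to0 .$$
The fibres of $E\to T$ close to $D$ lift to sections, which give line subbundles of $\mathcal V$ of degree $0$. Such subbundles are necessarily trivial, and they span $\mathcal V$ at a general point. Since $\det\mathcal V$ is trivial, $\mathcal V$ is trivial.

Hence $E=(D\times\PP^r)/G$ for a diagonal action. It follows that $T=\PP^r/G$, and $G$ acts faithfully on $\PP^r$. The line bundle $\OO_D(E)$ has degree $K_S^2\le9$ and is invariant under translation by $G$. So $|G|\le81$.

The variety $T$ is locally factorial. Indeed, a Weil divisor $W$ on $T$ is $\mathbb Q$-Cartier, and $\psi^*W$ is integral because $\psi$ is equidimensional. Being a Cartier divisor which is numerically trivial on the fibres, $\psi^*W$ is linearly equivalent to the pull-back of a Cartier divisor. So $W$ is Cartier.

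Let $G_o$ be the stabilizer of a point $o\in\PP^r$. Let $\chi$ be a character of $G$ which is trivial on the reflections in $G_o$, and $g$ a nonzero rational function on which $G$ acts by $\chi$. Near $o$, the divisor of $g$ is pulled back from $T$. By factoriality, $g$ is the product of an invariant function and a unit at $o$. So $\chi$ is trivial on $G_o$. As $G$ is abelian, this shows that $G_o$ is generated by reflections.

By Chevalley's theorem $T$ is smooth, and so $T\simeq\PP^r$ by \cite{Laz84}. Then $|G|$, the degree of a finite map $\PP^r\to\PP^r$, is an $r$-th power. Since $2^r>81$, the group $G$ is trivial. This proves the claim.

\smallskip
Thus $Y\simeq D$ is an anticanonical divisor of $S$, and $T\simeq\PP^r$. The divisor $\zeta=\psi^*\OO(1)$ satisfies $\zeta\cdot\ell=1$. Since $(L-E)\cdot\ell=c$, we have $L-E\sim c\,\zeta$. Also $\zeta+E\sim\pi^*H$ for some divisor $H$ on $X$. Then $A=L+rE\sim c(\zeta+E)$, so $-K_X\sim cH$. The $c$ coordinates of $\PP^r$ give sections generating $\pi^*H-E$, so they cut out $Y$ as a complete intersection.

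Finally, $A$ is positive on every curve not contained in $E$, and on every curve of $D$, where it equals $cL$. So $H$ is positive on all curves of $X$. The cone $\NE(X)=\pi_*\NE(\tX)$ is closed, and $H$ is ample by Kleiman's criterion. \qed

\subsection*{Proof of Theorem \ref{picard}}
Fix $k$. Only finitely many $n$ violate $(*)$, and for these the Picard number is bounded by \cite{KMM92}. Assume therefore that $(*)$ holds.

The image of $N_1(E)$ in $N_1(\tX)$ has codimension at most $8$ \cite{Cas12}. Hence, with the notation of the proof of Theorem \ref{main},
$$\rho(\tX)\le\rho(Y)+9\le b_2(F)+b_2(Z)+9 .$$
The manifold $F$ is rationally connected, has dimension at most $k$, and has nef anticanonical bundle. So $b_2(F)$ is bounded in terms of $k$ by (F). The manifold $Z$ is a point, an elliptic curve, or a smooth anticanonical divisor of a Fano manifold of dimension at most $k+1$. So $b_2(Z)$ is bounded in terms of $k$ by \cite{KMM92}. \qed

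\end{document}
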